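# Effective isometries of periodic shells without an ansatz: compactness, a converse, and rigidity of the Miura-ori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassar and Weber derived a quasilinear PDE for the limit shape of a finely periodic shell, assuming a two-scale expansion with one mode and strain $O(\epsilon^2)$. We remove the expansion, allow any finite number of modes, and require only strain $o(\epsilon)$, which is optimal. Under a condition on the unit cell, we prove that every finite-energy solution of the limit equations is attained, whatever their type. For the Miura-ori we prove a rigidity estimate: within a fixed distance of the folding branch, strain $o(\epsilon)$ alone forces the limit equations.

## 1. Known results and what is new

Let $b_\theta$ be a one-parameter family of mutually isometric periodic surfaces. Let $I(\theta)$ be the Gram matrix of the periods and $E=I'/2$. Nassar and Weber [1, Theorem 2] consider deformations
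$$Y(x)+\epsilon z^1(x,x/\epsilon)+\epsilon^2z^2(x,x/\epsilon)$$
in which $z^1$ modulates $b_\theta$. They prove that a metric error $O(\epsilon^2)$ implies
$$\nabla Y^T\nabla Y=I(\theta),\qquad E_{22}\,\partial_{11}Y-2E_{12}\,\partial_{12}Y+E_{11}\,\partial_{22}Y=0.\tag{1}$$
They leave open deformations outside this ansatz and the case of several modes. They conjecture a converse when $\partial_\theta b_\theta$ is the only periodic infinitesimal isometry modulo rigid motions.

The best related results I know are of two kinds.

* **Linear theory.** Nassar [2] proved an orthogonality relation between uniform stretching and bending modes. Nassar [3] and Sun, Feng, Santangelo and Rocklin [4] showed that the uniform infinitesimal modes form a three-dimensional Lagrangian space. Reddy, Karami and Nassar [5] computed them for surfaces of translation.
* **Parallelogram origami.** Following Nassar, Lebée and Werner [6], Xu, Tobasco and Plucinsky [7] constructed foldings with strain $O(\epsilon^2)$ converging to a given regular solution of the effective equations. This is the recovery half of a homogenization theorem.

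This paper proves the following.

* Compactness and the limit equations hold without an expansion and with several modes (Theorem A).
* A global converse holds for Sobolev solutions, for curved as well as polyhedral shells (Theorem B).
* For auxetic shells, slow modulation need not be assumed (Theorem C).
* For auxetic parallelogram origami, no rate is needed except on the strain (Theorem D).

To my knowledge, the compactness statements are new even for the Miura-ori.

## 2. Setting and results

### Mechanisms

Fix a locally finite $\mathbb Z^2$-periodic decomposition of $\mathbb R^2$ into compact *faces*, each a Lipschitz domain bounded by finitely many smooth arcs. A map is *admissible* if it is continuous, and $C^1$ on each closed face. We write $\langle\cdot\rangle$ for the mean over a period. For a matrix field $H$ with columns $H_1,H_2$, put $\operatorname{curl}H=\partial_1H_2-\partial_2H_1$ and $w\times H=(w\times H_1,w\times H_2)$.

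A *mechanism* is a family of admissible maps
$$b_\theta(\xi)=P_\theta\xi+\beta_\theta(\xi)\in\mathbb R^3,\qquad \theta\in\Theta\subset\mathbb R^N\text{ open and convex},$$
smooth in $(\theta,\xi)$ on each face. Here $\beta_\theta$ is periodic and $P_\theta$ has rank two. The metric $g=\nabla b_\theta^T\nabla b_\theta$ is independent of $\theta$ and uniformly positive definite. Put $I=P_\theta^TP_\theta$ and $E^a=\frac12\partial_{\theta_a}I$.

For $z=(R,\theta)\in M=SO(3)\times\Theta$, put
$$b_z=Rb_\theta,\quad P_z=RP_\theta,\quad \beta_z=R\beta_\theta,\quad B_z=\nabla b_z.$$
The letter $D$ denotes differentiation in $z$. The letter $K$ denotes a compact convex subset of $\Theta$, and $M_K=SO(3)\times K$. Constants may depend on $K$. We assume that there are no redundant parameters, meaning that $z\mapsto B_z$ is an injective immersion into $L^2$. Hence
$$|z-z'|\le C\|B_z-B_{z'}\|_{L^2((0,1)^2)}\qquad(z,z'\in M_K).\tag{2}$$

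An *infinitesimal isometry* of $b_z$ is a map $v$ with $e_z(v):=\operatorname{sym}(B_z^T\nabla v)=0$. Equivalently, $\nabla v=w\times B_z$ for a unique *rotation field* $w$. We call $v$ *tangent* if $\nabla v=DB[\zeta]$ for some $\zeta\in T_zM$. Let $W_z$ be the space of rotation fields of tangent isometries.

### The effective equations

For a pair $\zeta=(\zeta_1,\zeta_2)\in(T_zM)^2$ define
$$\mathcal C_w(z,\zeta)=\big\langle w\cdot(DB_2[\zeta_1]-DB_1[\zeta_2])\big\rangle .$$
The pair is *balanced* if $\mathcal C_w=0$ for all $w\in W_z$.

Let $\Omega\subset\mathbb R^2$ be bounded, open and connected. A *solution* is a pair $(Y,z)$, with $z\in W^{1,2}(\Omega;M_K)$ for some $K$, such that
$$\nabla Y=P_z\quad\text{and}\quad(\partial_1z,\partial_2z)\text{ is balanced a.e.}\tag{3}$$
A *local solution* has $W^{1,2}_{\rm loc}$ in place of $W^{1,2}$. For $N=1$, (3) is exactly (1). Lemma 1 below shows this and makes (3) explicit for all $N$.

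### Soft families

Let $Q_n=n+[0,1)^2$ be a cell and $\hat Q_n=n+[-1,2]^2$ the surrounding block. We use those $n\in\mathbb Z^2$ with $\epsilon(n+[-2,3]^2)\subset\Omega$. A *deformation* is a map $y_\epsilon$ on the union of the blocks $\epsilon\hat Q_n$ such that $y_\epsilon(\epsilon\,\cdot)$ is admissible. Its strain and its distance to the mechanism are
$$s_n=\sup_{\xi\in\hat Q_n}\big|(\nabla y_\epsilon^T\nabla y_\epsilon)(\epsilon\xi)-g(\xi)\big|,\qquad d_n=\min_{z\in M_K}\sup_{\xi\in \hat Q_n}|\nabla y_\epsilon(\epsilon\xi)-B_z(\xi)|.$$
Suprema are essential suprema. We regard $s$ and $d$ as functions constant on each $\epsilon Q_n$, and take norms over the union of these cells.

A family is *soft* if, for some $K$, as $\epsilon\to0$:

* **(S1)** $\|s\|_2=o(\epsilon)$;
* **(S2)** $\|d\|_2=o(\sqrt\epsilon)$;
* **(S3)** $\|\nabla y_\epsilon(\cdot+\epsilon e_i)-\nabla y_\epsilon\|_2=O(\epsilon)$ for $i=1,2$.

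The bound $\|d\|_2=O(\epsilon)$ implies (S2) and (S3). So the families of [1], with smooth slow dependence, are soft. We also use the condition

* **(S2′)** $\|d\|_\infty\to0$ and $\|d\|_\infty\|d\|_2=o(\epsilon)$,

which holds for instance if $\|d\|_\infty=o(\sqrt\epsilon)$.

When $\nabla Y=P_z$, we write $y_\epsilon\to(Y,z)$ if $\nabla y_\epsilon(x)-B_{z(x)}(x/\epsilon)\to0$ in $L^2_{\rm loc}$. Then $\nabla y_\epsilon\rightharpoonup\nabla Y$, so $y_\epsilon\to Y$ in $L^2_{\rm loc}$ up to constants.

**Theorem A.** *For any mechanism, every soft family has a subsequence converging to a solution.*

### The converse

Let $X$ be the separable normed space of periodic gradients of admissible maps, with the sup norm. Put $\Phi_\zeta=(D\beta[\zeta_1],D\beta[\zeta_2])$. The mechanism is *unobstructed* if, for every $z$ and every balanced pair $\zeta$,
$$\inf_{\Psi\in X}\|\operatorname{sym}B_z^T(\Phi_\zeta+\Psi)\|_\infty=0.\tag{4}$$
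Section 5 proves this in each of the following cases.

* **(a)** For every $z$, every $W^{1,2}_{\rm loc}$ infinitesimal isometry with periodic gradient is tangent.
* **(b)** The faces form a triangulation, each $b_z$ is affine on faces, and every facewise affine infinitesimal isometry with periodic gradient is tangent.
* **(c)** The mechanism is that of a graph of translation. That is, $f_1,f_2$ are smooth, periodic and nonconstant, $\theta$ is near $1$, and
$$b_\theta=\Big(\int_0^{\xi_1}\!\sqrt{1+(1-\theta^2)f_1'^2},\ \int_0^{\xi_2}\!\sqrt{1+(1-\theta^{-2})f_2'^2},\ \theta f_1(\xi_1)+\theta^{-1}f_2(\xi_2)\Big).$$

Conditions (a) and (b) are versions of the uniqueness hypothesis in the conjecture of [1].

**Theorem B.** *Let the mechanism be unobstructed, with $(E^1,\dots,E^N)\ne0$ at every $\theta$.*

1. *Every solution is the limit of a soft family that also satisfies (S2′). Hence the limits of soft families are exactly the solutions.*
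2. *In case (b) one can also have $\|d\|_2=O(\epsilon)$. If moreover $[0,1]^2$ is a union of faces, the deformations can be taken affine on faces.*
3. *In cases (b) and (c) with $N=1$, let $(Y,z)$ be a smooth solution. Near any point where $\det E\neq0$, it is the limit of an ansatz of the form used in [1], with uniform metric error $O(\epsilon^2)$.*

The global converse gives strain $o(\epsilon)$, which matches Theorem A. I obtain the rate $O(\epsilon^2)$ of the original conjecture only in the situation of part 3.

### Auxetic shells and origami

**Theorem C.** *Let $N=1$ and $\det E>0$ on $\Theta$. Every family satisfying (S1) and (S2′) has a subsequence converging to a local solution.*

A *parallelogram origami* is given by vectors $a_0,a_1,c_0,c_1\in\mathbb R^3$, depending smoothly on a scalar $\theta$, with these properties:

* the eight numbers $|a_i|^2$, $|c_j|^2$, $a_i\cdot c_j$ are constant, and $(a_0\cdot a_1)'\ne0$;
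* any three of the vectors are independent, and so are the periods $p_1=a_0+a_1$ and $p_2=c_0+c_1$.

The square of side $\frac12$ with lower left corner $(i/2,j/2)$ is mapped to a parallelogram panel with sides $a_{i\bmod2}$ and $c_{j\bmod 2}$. Each panel is split into two faces by a periodically chosen diagonal. A *folding* is a deformation that is affine on faces.

The *warp* of a panel is the mixed difference of $\epsilon^{-1}y_\epsilon(\epsilon\,\cdot)$ over its four corners. It measures how much the panel bends. Let $\kappa_n$ be the largest modulus of a warp in $\hat Q_n$. Clearly $\kappa_n\le Cd_n$.

The Miura-ori is the case
$$a_{0,1}=(\theta,0,\pm\sqrt{1-\theta^2}),\qquad c_{0,1}=(\pm t/\theta,\sqrt{1-t^2/\theta^2},0),\qquad 0<t<\theta<1,$$
with $t$ fixed. Here $E=4\operatorname{diag}(\theta,t^2/\theta^3)$, so $\det E>0$.

**Theorem D.** *For each parallelogram origami and each $K$ there is $\delta_0>0$ such that the following hold for foldings with $\|d\|_\infty\le\delta_0$.*

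1. *If $\|s\|_2=o(\epsilon)$ and $\|\kappa\|_2=O(\epsilon)$, a subsequence converges to a solution. Every solution is such a limit, for a suitable $K$.*
2. *If $\det E>0$, then for $U\Subset\Omega$ and small $\epsilon$,*
$$\|\kappa\|_{L^2(U)}\le C_U(\epsilon+\|s\|_2).\tag{5}$$
*Consequently $\|s\|_2=o(\epsilon)$ alone implies that a subsequence converges to a local solution. This applies in particular to exactly isometric foldings.*

Section 8 shows that the rates in (S1) and (S3) are optimal.

The proofs adapt several classical ideas: the duality between self-stresses and infinitesimal isometries (see [3, 4]), Nash's corrugations [8], quadratic commutator estimates [9], mollification followed by projection [10], and Bernstein's estimate for planar elliptic equations.

## 3. The effective equations made explicit

Fix $z$ and a pair $\zeta$. Write $F=P_z$, let $\nu$ be the unit vector along $F_1\times F_2$, and put
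$$F_{ij}=DP_j[\zeta_i],\qquad c=F_{12}-F_{21},\qquad \mathrm{II}_{ij}=\nu\cdot F_{ij}.$$
Denote the $\Theta$-component of $\zeta_i$ by $\partial_i\theta$.

A matrix $H$ with $\operatorname{sym}F^TH=0$ has the form $\omega\times F$. So we can subtract a constant from the rotation field of $R\partial_{\theta_a}b_\theta$ to get a field $w^a_z=Rw^a_\theta$ with $\langle w^a\times B\rangle=FI^{-1}E^a$. These fields and the constants span $W_z$.

**Lemma 1.** *For constant $w$, $\mathcal C_w=w\cdot c$. Moreover*
$$\mathcal C_{w^a}=\frac{\operatorname{adj}E^a:\mathrm{II}}{\sqrt{\det I}}+\sum_{l=1}^N\big\langle(w^a\times w^l)\cdot(B_2\,\partial_1\theta_l-B_1\,\partial_2\theta_l)\big\rangle.\tag{6}$$
*If $N=1$ and $A=\operatorname{adj}E$, there is a smooth matrix function $L$ such that*
$$\sum_{i,j}A_{ij}F_{ij}=\sqrt{\det I}\;\mathcal C_{w^1}\,\nu+L(z)c.\tag{7}$$

*Proof.* The first claim follows from $\langle B\rangle=P$.

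Write $DB[\zeta_i]=(\omega_i+\sum_l\partial_i\theta_l\,w^l)\times B$ with constant $\omega_i$. Averaging gives $\mathrm{II}_{ij}=\omega_i\cdot(F_j\times\nu)$. The $\omega_i$ contribute $\omega_2\cdot H_1-\omega_1\cdot H_2$ to $\mathcal C_{w^a}$, where $H=FI^{-1}E^a$. Since
$$FI^{-1}=(F_2\times\nu,\,-F_1\times\nu)/\sqrt{\det I},$$
this is the first term of (6). The $w^l$ contribute the second term.

For $N=1$ the second term vanishes, which gives the normal part of (7). For the tangential part, Christoffel's formula and $DI[\zeta_i]=2E\,\partial_i\theta$ give
$$F_l\cdot F_{ij}=E_{jl}\partial_i\theta+E_{il}\partial_j\theta-E_{ij}\partial_l\theta+(\text{terms linear in }c).$$
The first three terms vanish on contraction with $A_{ij}$, because $AE=(\det E)\mathrm{Id}$ and $A:E=2\det E$. ∎

If $N=1$ and $E\ne0$, the balanced pairs form a space of dimension $8-3-1=4$. Indeed, $c$ takes every value in $\mathbb R^3$, and on $\{c=0\}$ the matrix $\mathrm{II}$ takes every symmetric value.

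## 4. Necessity

In this section $w_z$ is a constant coordinate vector or one of the $w^a_z$.

**Lemma 2.** *Let $z\in M_K$, let $u$ be admissible, and let $\chi$ be smooth and supported in the interior of $\hat Q_n$. Then*
$$\Big|\int w_z\cdot(\partial_1\chi\,\partial_2u-\partial_2\chi\,\partial_1u)\Big|\le C\|\chi\|_\infty\sup_{\hat Q_n}|e_z(u)|.$$

*Proof.* On each face, $\operatorname{curl}(w\times B)=0$ reads $\partial_1w\times B_2=\partial_2w\times B_1$. Taking scalar products with $B_1$ and $B_2$ shows that both $\partial_iw$ are tangent to the surface. Thus $(\partial_2w,-\partial_1w)=B\sigma$ for a bounded $2\times2$ field $\sigma$. The same equation then says that $\sigma$ is symmetric.

By Stokes' theorem, the integral over a face $f$ equals
$$\int_f\chi\,\sigma:e_z(u)+\int_{\partial f}\chi\,w\cdot du.$$
Consider an arc between two faces, with unit tangent $t$. The infinitesimal isometry is continuous, so the jump of $w$ satisfies $[w]\times Bt=0$. Hence $[w]=\mu Bt$ with $\mu$ bounded, and $[w]\cdot\partial_tu=\mu\,t\cdot e_z(u)t$. Summing over the faces proves the lemma. ∎

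Fix $\rho\in C_c^\infty((-1,1)^2)$ with $\rho\ge0$ and $\sum_n\rho(\cdot-n)=1$. Then $\rho*f=\langle f\rangle$ for every periodic $f$. Write $\rho_\lambda=\lambda^{-2}\rho(\cdot/\lambda)$.

Let $z_n$ attain the minimum defining $d_n$, and set
$$\hat z(x)=\sum_n\rho(x/\epsilon-n)z_n,\qquad \hat d=\sum_{n'\in n+\{0,1\}^2}d_{n'}\ \text{ on }\epsilon Q_n.$$
The field $\hat z$ takes values in the convex hull of $M_K$. We extend $B_z$, $w^a_z$ and $\mathcal C$ to this hull using linearity of $B_z$ and $w_z^a$ in $R$. Neighbouring blocks share a cell, so (2) gives
$$|\hat z-z_n|+\epsilon|\nabla\hat z|\le C\hat d\quad\text{on }\epsilon Q_n.\tag{8}$$
Here and below we work on compact subsets of $\Omega$, with $\epsilon$ small.

Call a function *negligible* if it equals $\operatorname{div}f+h$, where $f$ is smooth and
$$|f|\le C\hat d,\qquad |h|\le C(s+\hat d^{\,2})/\epsilon.$$

**Lemma 3.** *For any smooth field $\hat z$ with values in that hull and satisfying (8), the function $\mathcal C_{w_{\hat z}}(\hat z,\nabla\hat z)$ is negligible.*

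*Proof.* By scaling, take $\epsilon=1$. For a parameter $z$ define
$$r_j(z,x)=\int\rho(x-\xi)\,w_z(\xi)\cdot\big(\partial_jy(\xi)-B_{\hat z(x),j}(\xi)\big)\,d\xi.$$
Then $|r|+|D_zr|\le C\hat d$, and
$$r_j(z,x)=\rho*(w_z\cdot\partial_jy)(x)-\langle w_z\cdot B_{\hat z(x),j}\rangle.$$
The chain rule and (8) therefore give
$$\operatorname{curl}\,[r(\hat z(x),x)]=J(x)-\mathcal C_{w_{\hat z}}(\hat z,\nabla\hat z)+O(\hat d^{\,2}),$$
where
$$J(x)=\int w_{\hat z(x)}\cdot\big(\partial_1\rho(x-\xi)\,\partial_2y-\partial_2\rho(x-\xi)\,\partial_1y\big)\,d\xi.$$

Let $x\in Q_n$. Convolution with $\partial_i\rho$ annihilates periodic functions, so in $J$ we may replace $y$ by $u=y-b_{z_n}$. We may then replace $w_{\hat z(x)}$ by $w_{z_n}$ at a cost $O(\hat d^{\,2})$. On $\hat Q_n$,
$$2e_{z_n}(u)=(\nabla y^T\nabla y-g)-\nabla u^T\nabla u=O(s_n+d_n^2).$$
Lemma 2 now gives $|J|\le C(s+\hat d^{\,2})$. ∎

### Proof of Theorem A

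Put $\lambda=\epsilon+\|d\|_2$ and fix $U\Subset\Omega$. By (2),
$$|z_n-z_{n'}|\le C\big(d_n+d_{n'}+\|\nabla y_\epsilon(\epsilon(n+\cdot))-\nabla y_\epsilon(\epsilon(n'+\cdot))\|_{L^2(Q_0)}\big).$$
Telescope the last term along a lattice path, and use (S3) and (8). For small $\epsilon$ and small $h\in\mathbb R^2$ this yields
$$\|\hat z(\cdot+h)-\hat z\|_{L^2(U)}\le C(|h|+\lambda),$$
with $C$ independent of $U$. Hence $z'=\rho_\lambda*\hat z$ satisfies
$$\|\nabla z'\|_{L^2(U)}\le C,\qquad\|z'-\hat z\|_{L^2(U)}\le C\lambda.$$

Along a subsequence, $z'\rightharpoonup z$ in $W^{1,2}_{\rm loc}$ and $\hat z\to z$ in $L^2_{\rm loc}$. Since $C$ does not depend on $U$, we have $z\in W^{1,2}(\Omega;M_K)$. By (8), $\nabla y_\epsilon-B_{z(x)}(x/\epsilon)\to0$ in $L^2_{\rm loc}$. Thus $\nabla y_\epsilon\rightharpoonup P_z$, and $P_z=\nabla Y$ for some $Y$.

Write $\mathcal C_{w_{\hat z}}(\hat z,\nabla\hat z)=a(\hat z)\cdot\nabla\hat z$ with $a$ smooth, and let $\phi\in C_c^\infty(\Omega)$. Lemma 3, (S1) and (S2) give $\int\phi\,a(\hat z)\cdot\nabla\hat z\to0$. Integration by parts and (8) give
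$$\Big|\int\phi\,a(\hat z)\cdot\nabla(\hat z-z')\Big|\le C_\phi\,\lambda\,(1+\|d\|_2/\epsilon),$$
which tends to zero by (S2). Finally $\int\phi\,a(\hat z)\cdot\nabla z'\to\int\phi\,a(z)\cdot\nabla z$, since one factor converges strongly in $L^2$ and the other weakly. Hence $a(z)\cdot\nabla z=0$, which is (3). ∎

### Proof of Theorem C

Since $\|d\|_\infty\to0$, we may replace the matrix component of $\hat z$ by the nearest rotation. Then $\hat z\in M_K$, and (8) still holds. Put
$$F=P_{\hat z},\qquad Y_\epsilon=\rho_\epsilon*y_\epsilon,\qquad A=\pm\operatorname{adj}E(\hat\theta),$$
with the sign that makes $A$ uniformly positive definite.

We have $|\nabla Y_\epsilon-F|\le C\hat d$. So all first derivatives of $\nabla Y_\epsilon-F$ are negligible, and in particular so is $\operatorname{curl}F$. By (8), multiplication by a smooth function of $\hat z$ preserves negligibility. Lemma 3 and (7) therefore show that
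$$A:\nabla^2Y_\epsilon=\operatorname{div}f+h$$
is negligible.

On a disc $U\Subset\Omega$, solve $\operatorname{div}(A\nabla V)=\operatorname{div}f$ componentwise with $V\in W^{1,2}_0(U)$. The energy estimate gives $\|\nabla V\|_2\le C\|d\|_2$. The map $Z=Y_\epsilon-V$ is smooth in $U$, and
$$\|A:\nabla^2Z\|_2=\|h+\operatorname{div}A\cdot\nabla V\|_2\le C\big(\|s\|_2+\|d\|_\infty\|d\|_2\big)/\epsilon\to0.\tag{9}$$

Let $u$ be a component of $Z$. Apply the identity $|S|^2=(\operatorname{tr}S)^2-2\det S$ to $S=A^{1/2}\nabla^2u\,A^{1/2}$ and divide by $\det A$. This gives
$$C^{-1}|\nabla^2u|^2\le C|A:\nabla^2u|^2-2\det\nabla^2u.$$
For a cutoff $\eta\geq0$, integration by parts gives
$$\Big|\int\eta^2\det\nabla^2u\Big|\le C\int\eta|\nabla\eta||\nabla u||\nabla^2u|.$$
Hence $\nabla Z$ is bounded in $W^{1,2}_{\rm loc}(U)$.

Along a subsequence, $\nabla Z$ and $F$ converge in $L^2_{\rm loc}(U)$ to $\nabla Y\in W^{1,2}_{\rm loc}$, where $Y$ is the weak limit of $y_\epsilon$ modulo constants. Since $(\operatorname{tr}I)'=2\operatorname{tr}E\ne0$, the map $z\mapsto P_z$ is an embedding. So $\hat z\to z\in W^{1,2}_{\rm loc}$, and $A$ converges strongly. Passing to the limit in (9) gives (1). Cover $\Omega$ by countably many discs and take a diagonal subsequence. ∎

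## 5. The cell problem

**Proposition 4.** *In cases (a), (b) and (c) the mechanism is unobstructed. In cases (b) and (c), the infimum in (4) is attained by a facewise smooth $\Psi$ that is linear in $\zeta$ and smooth in $z$.*

*Proof.* For a pair with $c=0$, put
$$q(\xi)=\tfrac12\sum_{i,j}\xi_i\xi_jF_{ij}+\sum_i\xi_iD\beta[\zeta_i](\xi).$$
Direct differentiation gives
$$\nabla q=\Phi_\zeta+\sum_i\xi_iDB[\zeta_i],\qquad e_z(q)=\operatorname{sym}B^T\Phi_\zeta,\qquad \mathcal C_w=-\langle w\cdot\operatorname{curl}\Phi_\zeta\rangle.\tag{10}$$

*A duality statement.* Let $\sigma$ be a bounded linear functional on periodic, facewise continuous, symmetric matrix fields. Suppose that $\tau(H)=\sigma(\operatorname{sym}B^TH)$ vanishes on $X$.

On continuous fields, $\tau$ is a divergence-free measure of mean zero on the torus. It is therefore the rotated gradient of a periodic $w\in BV\subset L^2$. By mollification,
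$$\tau(H)=\langle w\cdot\operatorname{curl}H\rangle\quad\text{for all periodic Lipschitz }H.\tag{11}$$

Let $\psi\in C_c^\infty(\mathbb R^2;\mathbb R^3)$. Apply $\tau$ to the periodization of
$$\nabla(\psi\times b)=(\partial_1\psi\times b,\partial_2\psi\times b)+\psi\times B,$$
which lies in $X$. The last term contributes nothing, because $B^T(\psi\times B)$ is skew. So (11) gives
$$\int_{\mathbb R^2}\partial_1\psi\cdot(w\times B_2)-\partial_2\psi\cdot(w\times B_1)=0.$$
Thus $w\times B$ is the periodic gradient of a $W^{1,2}_{\rm loc}$ infinitesimal isometry. If that isometry is tangent, then $w\in W_z$. In that case (10) and (11) give $\tau(\Phi_\zeta)=0$ for every balanced $\zeta$.

*Case (a).* The isometry is always tangent, so (4) follows from the Hahn–Banach theorem.

*Case (b).* For each edge $e$ with unit tangent $t$, put $\ell_e(H)=\int_eBt\cdot Ht$, taking traces from one fixed side. For a gradient $H=\nabla v$, this depends only on the values of $v$ at the ends of $e$.

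Let $X_0\subset X$ consist of the gradients of facewise affine maps. If a combination $\tau=\sum\sigma_e\ell_e$ over the edges of the torus vanishes on $X_0$, it therefore vanishes on $X$. Since $\tau$ is carried by the edges, its field $w$ is constant on faces. The associated isometry is facewise affine, hence tangent, and so $\tau(\Phi_\zeta)=0$.

By linear algebra, there is $\Psi_0\in X_0$ with $\ell_e(\Psi_0)=-\ell_e(\Phi_\zeta)$ for all $e$. The kernel of this linear system has constant dimension $3+N$. So its least-norm solution is linear in $\zeta$ and smooth in $z$.

Let $\Pi$ denote affine interpolation on the triangles. The field $\nabla\Pi q+\Psi_0$ has zero strain along every edge, hence zero strain. The lattice differences of $q$ are facewise affine, so $\Pi q-q$ is periodic. By (10), $\Psi=\Psi_0+\nabla(\Pi q-q)$ attains zero in (4).

*Case (c).* The explicit modes used here should be compared with [5]. Take $R=\mathrm{Id}$. In horizontal coordinates $(u,v)$, the surface is the graph of $G(u)+H(v)$, with $G$ and $H$ periodic and nonconstant.

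By Saint-Venant's compatibility condition, the vertical components of infinitesimal isometries are the solutions of
$$G''\phi_{vv}+H''\phi_{uu}=0.$$
Each solution determines the isometry up to a horizontal rigid motion. The tangent isometries correspond to $\mathcal T=\operatorname{span}\{1,u,v,G-H\}$. Four further solutions are
$$uv,\qquad u(G-H)-2\!\int\! G,\qquad v(G-H)+2\!\int\! H,\qquad GH-\iint GG''-\iint HH''.$$

Their lattice differences lie in $\mathcal T$. So each corresponding isometry $V$ satisfies $\nabla V(\cdot+e_i)-\nabla V=DB[\zeta_i]$ for some pair $\zeta$. We have $c=0$ because lattice differences commute.

Up to additive constants and nonzero factors, the two lattice differences of the four solutions are
$$(v,u),\qquad (G-H,0),\qquad (0,G-H),\qquad (u,v).$$
For the last one, use $\langle GG''\rangle=-\langle G'^2\rangle\neq0$, and likewise for $H$. Hence the four pairs are independent.

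By (10), $\Psi=\nabla(V-q)$ is periodic, and $\Phi_\zeta+\Psi=\omega\times B$ with $\omega$ smooth and periodic. Integration by parts, which is the self-adjointness lemma of [1], gives
$$\mathcal C_w=-\langle w\cdot\operatorname{curl}(\omega\times B)\rangle=-\langle\omega\cdot\operatorname{curl}(w\times B)\rangle=0\qquad(w\in W_z).$$
So the four pairs form a basis of the four-dimensional space of balanced pairs. Each has an exact corrector $\Psi$, and everything depends smoothly on $\theta$. ∎

## 6. Proof of Theorem B

A corrector $\Psi$ generally has a nonzero mean, which has to be produced by a macroscopic displacement. Within the ansatz of [1] this requires solving a linear PDE of possibly changing type. The next lemma avoids that PDE by corrugating at wavelength of order $\sqrt\epsilon$.

**Lemma 5.** *Assume that $(E^1,\dots,E^N)$ never vanishes. Let $z\in W^{1,2}(\Omega;M_K)$, $\nabla Y=P_z$, $K\subset\operatorname{int}K'$ and $G\in L^\infty(\Omega;\mathbb R^{3\times2})$. Then there are $Y_\epsilon\in W^{1,2}_{\rm loc}$ and $z_\epsilon\in W^{1,2}(\Omega;M_{K'})$ with*
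$$z_\epsilon\to z\ \text{ in }W^{1,2},\qquad G_\epsilon:=(\nabla Y_\epsilon-P_{z_\epsilon})/\epsilon\to G\ \text{ in }L^2.$$

*Proof.* By a diagonal argument, it suffices to make the upper limits of both errors at most $C\delta$, for any given $\delta>0$. Write $F=\nabla Y$, let $\nu$ be its unit normal, and put
$$T_x=DP(T_{z(x)}M)=\{H:\operatorname{sym}F^TH\in\operatorname{span}_aE^a\}.$$

Call $k\in\mathbb R^2\setminus\{0\}$ *good* if $\mathbb R^3\otimes k+T_x=\mathbb R^{3\times2}$ for a.e. $x$. The matrices $\operatorname{sym}F^T(u\otimes k)$ are exactly the symmetric $S$ with $k^\perp\cdot Sk^\perp=0$. So equality holds at $x$ as soon as some $k^\perp\cdot E^ak^\perp$ is nonzero. For each $x$ this excludes at most two lines. By Fubini's theorem, almost every $k$ is good.

Choose a constant $c_0$ with $\operatorname{sym}F^TG+c_0I\ge0$. Approximating by simple functions, choose finitely many $a_j\in C_c^\infty(\Omega)$ and $k_j\in\mathbb R^2$ with
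$$\Big\|\operatorname{sym}F^TG+c_0I-\tfrac14\sum_ja_j^2\,k_j\otimes k_j\Big\|_2<\delta.\tag{12}$$
Perturb the $k_j$ so that all $k_j$, and all $k_i\pm k_j$ with $i\ne j$, are good. Define
$$\varphi(x,\eta)=\sum_ja_j(x)\sin(k_j\cdot\eta),\qquad p=\nabla_\eta\varphi,\qquad\bar p=FI^{-1}p,\qquad S=\nu\otimes\bar p-\bar p\otimes\nu.$$
Then $SF=\nu\otimes p$ and $S^2F=-\bar p\otimes p$. Fix $L$ so large that $\|\nabla_\eta S\|_\infty\le\delta L$.

The field
$$H(x,\eta)=-c_0F+\tfrac12\bar p\otimes p+L\nabla_x(\varphi\nu)$$
is a trigonometric polynomial in $\eta$ with coefficients in $L^2(\Omega)$. Its nonzero frequencies are good. By (12), its mean differs from $G$ by a section of $T_x$ plus an error of $L^2$ norm at most $C\delta$.

Decompose each coefficient of $H-G$ measurably according to these facts. Then truncate and smooth the resulting coefficient functions. We obtain trigonometric polynomials $u,\omega$ with values in $\mathbb R^3$ and $t$ with values in $\mathbb R^N$, all with coefficients in $C_c^\infty(\Omega)$, such that
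$$\Big\|\sup_\eta\big|H+\nabla_\eta u-\omega\times F-\sum_at_aR\,\partial_{\theta_a}P_\theta-G\big|\Big\|_2\le C\delta.\tag{13}$$

Evaluate at $\eta=x/(L\sqrt\epsilon)$ and set
$$Y_\epsilon=(1-c_0\epsilon)Y+L\epsilon\,\varphi\nu+L\epsilon^{3/2}u,\qquad R_\epsilon=\exp\big(\sqrt\epsilon\,S+\epsilon\,[\omega\times]\big)R,\qquad\theta_\epsilon=\theta+\epsilon t.$$
The terms $\sqrt\epsilon\,\nu\otimes p$ in $\nabla Y_\epsilon$ and $P_{z_\epsilon}$ cancel. Taylor expansion shows that $G_\epsilon-G$ is the expression inside (13) plus a uniform $O(\sqrt\epsilon)$. Finally, $z_\epsilon\to z$ uniformly, and
$$\limsup\|\nabla z_\epsilon-\nabla z\|_2\le C\|\nabla_\eta S\|_\infty/L\le C\delta.\qquad∎$$

### Part 1

Let $(Y,z)$ be a solution and let $\delta>0$.

*Choice of corrector.* There is a finite sum $\Psi(x,\xi)=\sum_i\psi_i(x)\Psi_i(\xi)$, with $\psi_i\in C_c^\infty(\Omega)$ and $\Psi_i\in X$, such that
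$$\Big\|\sup_\xi\big|\operatorname{sym}B_z^T(\Phi_{\nabla z}+\Psi)\big|\Big\|_{L^2(\Omega)}\le\delta.\tag{14}$$
To see this, fix a dense sequence in $X$. For a.e. $x$, take its first element that achieves (4) within a small tolerance. Keep finitely many of these elements, and use $0$ on the remaining set of small measure, where the error is at most $C|\nabla z|$. Then approximate the indicator functions in $L^2$ by smooth ones.

Write $\Psi=G(x)+\nabla_\xi\gamma(x,\xi)$ with $\gamma$ periodic in $\xi$. Apply Lemma 5 to this $G$. From now on $d$ refers to $K'$.

*Mollification.* For a function $f$, let $f^*$ equal $\sup_{\epsilon\hat Q_n}|f|$ on $\epsilon Q_n$. Then
$$\|(\rho_\epsilon*f)^*\|_2\le C\|f\|_2,\qquad \|f^*\|_\infty\le\|f^*\|_2/\epsilon.\tag{15}$$
Let $\mu_n$ be the $L^2$ norm of $\nabla z_\epsilon$ on $\epsilon(n+[-2,3]^2)$. Strong convergence of $\nabla z_\epsilon$ gives $\|\mu\|_\infty\to0$. Also $\|\mu\|_2\le C\epsilon\|\nabla z_\epsilon\|_2$.

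By Poincaré's inequality, the mean square oscillation of $z_\epsilon$ on that square is at most $C\mu_n^2$. So $\tilde z=\pi(\rho_\epsilon*z_\epsilon)$ is well defined, where $\pi$ projects the matrix component onto $SO(3)$. On $\epsilon\hat Q_n$,
$$\epsilon|\nabla\tilde z|\le C\mu_n,\qquad|\rho_\epsilon*P_{z_\epsilon}-P_{\tilde z}|\le C\mu_n^2.\tag{16}$$
For the second bound, expand $P\circ\pi$ about $\rho_\epsilon*z_\epsilon(x)$; the linear term averages to zero.

We also have
$$\sup_{x'\in\epsilon\hat Q_{n(x)}}\big(|\tilde z(x')-z(x)|+|\nabla\tilde z(x')-\nabla z(x)|\big)\to0\quad\text{in }L^2(dx),\tag{17}$$
where $x\in\epsilon Q_{n(x)}$. Indeed, if $f_\epsilon\to f$ in $L^2$, then $\sup_{x'}|\rho_\epsilon*f_\epsilon(x')-f(x)|\to0$ in $L^2$. This is clear for $f_\epsilon=f\in C_c(\Omega)$, and follows in general from (15). Apply it to $z_\epsilon$ and $\nabla z_\epsilon$, and use $D\pi(z)\nabla z=\nabla z$ and dominated convergence.

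*The deformation.* Set
$$y_\epsilon=\rho_\epsilon*Y_\epsilon+\epsilon\beta_{\tilde z(x)}(x/\epsilon)+\epsilon^2\gamma(x,x/\epsilon).$$
Then $\nabla y_\epsilon=B_{\tilde z}+\Gamma$, where
$$\Gamma=\epsilon(\Phi_{\nabla\tilde z}+\Psi)+r,\qquad r=(\rho_\epsilon*P_{z_\epsilon}-P_{\tilde z})+\epsilon(\rho_\epsilon*G_\epsilon-G)+\epsilon^2\nabla_x\gamma.$$
For fixed $\delta$, (15) and (16) give
$$\|r^*\|_2=o(\epsilon),\qquad\|\Gamma^*\|_2=O(\epsilon),\qquad\|\Gamma^*\|_\infty\to0.$$

Since $d\le\Gamma^*+C\mu$, both (S2) and (S2′) hold.

The metric error is $2\operatorname{sym}B_{\tilde z}^T\Gamma+\Gamma^T\Gamma$. So (14) and (17) give $\limsup\|s\|_2/\epsilon\le2\delta$.

On each cell,
$$|\nabla y_\epsilon(\cdot+\epsilon e_i)-\nabla y_\epsilon|\le C\mu+C_\delta\epsilon^2+2r^*.$$
Thus (S3) holds, for small $\epsilon$, with a constant independent of $\delta$.

Letting $\delta\to0$ sufficiently slowly with $\epsilon$ gives the required family. It converges to $(Y,z)$ by (17).

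### Part 2

In case (b), choose $\Psi$ to approximate, in $L^2(\Omega;X)$, the exact corrector of Proposition 4. Its norm is then bounded independently of $\delta$, so the diagonal family has $\|d\|_2=O(\epsilon)$.

Now interpolate affinely on the triangles. This multiplies $d_n$ by at most a constant. The linear strain of the interpolant along an edge is the average of the original linear strain along that edge. So the new metric error is at most $C(s_n+d_n^2)$, and $\|d^2\|_2=o(\epsilon)$ by (S2′).

### Part 3

Take the exact smooth corrector $\Psi=G+\nabla_\xi\gamma$. We seek $T=FI^{-1}u$, with $u(x)\in\mathbb R^2$, such that
$$\operatorname{sym}F^T(\nabla T-G)\in\mathbb RE.$$
This is a linear first-order $2\times2$ system with smooth coefficients. Its principal symbol is $u\mapsto\operatorname{sym}(u\otimes k)$ modulo $E$, whose determinant is a nonzero multiple of $k^\perp\cdot Ek^\perp$. Where $\det E\ne0$, the system is elliptic or strictly hyperbolic, so it has smooth local solutions.

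Then $\nabla T-G=DP[\zeta']$ for a smooth field $\zeta'(x)\in T_{z(x)}M$. The map
$$y_\epsilon=Y+\epsilon(\beta_z+T)+\epsilon^2(\gamma+D\beta[\zeta'])$$
has the form required in [1]. Its gradient is $B_z+\epsilon(\Phi_{\nabla z}+\Psi+DB[\zeta'])+O(\epsilon^2)$. So its metric error is $O(\epsilon^2)$. ∎

## 7. Proof of Theorem D

We work with $y=\epsilon^{-1}y_\epsilon(\epsilon\,\cdot)$ on the vertex lattice $(\frac12\mathbb Z)^2$. Indices $i,j$ lie in $\{0,1\}$, and $i'=1-i$, $j'=1-j$. Note that $s,\kappa\le C\delta_0$.

The four edge vectors satisfy a relation
$$\alpha_0a_0+\alpha_1a_1+\gamma_0c_0+\gamma_1c_1=0.\tag{18}$$
All its coefficients are nonzero, and we normalize them to a unit vector. We have $E_{11}=(a_0\cdot a_1)'$, $E_{22}=(c_0\cdot c_1)'$ and $E_{12}=0$. Differentiating the squared norm of the left side of (18), with the coefficients frozen, gives
$$\alpha_0\alpha_1E_{11}+\gamma_0\gamma_1E_{22}=0.$$
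So $E_{22}\ne0$, and $\det E>0$ exactly when $\alpha_0\alpha_1\gamma_0\gamma_1<0$.

### Step 1: vertex stars

The *star* of a vertex is the quadruple of its deformed edge vectors, oriented in the positive coordinate directions and labelled by parity. Stars of the mechanism satisfy the eight quadratic equations that fix $|a_i|^2$, $|c_j|^2$ and $a_i\cdot c_j$.

These equations have independent differentials. Indeed, after subtracting an infinitesimal rotation, a vector in their common kernel has
$$\dot a_0=\dot c_0=0,\qquad\dot a_1=t_1\,c_0\times a_1,\qquad\dot c_1=t_2\,a_0\times c_1.$$
The equation for $a_1\cdot c_1$ is a nontrivial relation between $t_1$ and $t_2$. So the kernel has dimension four. Near the stars of $M_K$, the solution set is therefore the embedded manifold of stars of $M$.

In a folding, the squared sides of a panel and its chosen squared diagonal have errors $O(s)$. Euler's identity for four points in space reads
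$$|AB|^2+|BC|^2+|CD|^2+|DA|^2=|AC|^2+|BD|^2+|A-B+C-D|^2.$$
It shows that the other squared diagonal has error $O(s+\kappa^2)$.

Hence the star of each interior vertex $v$ of $\hat Q_n$ satisfies the eight equations up to $O(r)$, where $r=s_n+\kappa_n^2$. Fix $K'$ with $K\subset\operatorname{int}K'$. For small $\delta_0$, the implicit function theorem puts this star within $Cr$ of the star of some $z_v\in M_{K'}$.

Adjacent stars share one vector, and two more of their vectors differ by warps. Any three of the vectors determine $z$ in a Lipschitz way, since $E_{11}$ and $E_{22}$ never vanish. So $|z_v-z_{v'}|\le C(s_n+\kappa_n)$ for adjacent vertices. Every panel of the block has an interior vertex of the block as a corner. Therefore the distance to $M_{K'}$ satisfies
$$d'_n\le C(s_n+\kappa_n).\tag{19}$$

### Step 2: part 1

By (19), the families in part 1 are soft, so Theorem A applies.

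For the converse we check condition (b). Take a facewise affine infinitesimal isometry with periodic gradient. The rotations of the two triangles of a panel differ by a multiple of its diagonal. So the warp of panel $(i,j)$ has the form $\lambda_{ij}a_i\times c_j$.

Periodicity gives $\sum_j\lambda_{ij}a_i\times c_j=0$. Since $a_i,c_0,c_1$ are independent, all $\lambda_{ij}$ vanish. The edge velocities then depend only on their labels and lie in the kernel computed in Step 1. So the isometry is tangent. Parts 1 and 2 of Theorem B now give the required foldings.

### Step 3: a five-point equation

Put $\delta_lf(v)=f(v+e_l/2)-f(v-e_l/2)$. Fix a vertex $v\in Q_n$. Let $a_i,c_j,\alpha_i,\gamma_j$ be those of $z_v$, and let $m_{ij}$ be the warps of the four panels around $v$.

Take the forward difference of the two stars at the ends of the edge $a_i$ at $v$. Its $a_i$-component is $0$, and its $c_j$-components are $m_{ij}$. Call its $a_{i'}$-component $X_i$. By Step 1 this difference is $O(s_n+\kappa_n)$, so it satisfies the eight linearized equations up to $O(r)$. That is, the quantities
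$$m_{ij}\cdot a_i,\qquad m_{ij}\cdot c_j,\qquad X_i\cdot a_{i'},\qquad X_i\cdot c_j+a_{i'}\cdot m_{ij}$$
are all $O(r)$.

Therefore $m_{ij}=\lambda_{ij}a_i\times c_j+O(r)$ for some scalars $\lambda_{ij}$, and
$$X_i=\sum_j\lambda_{ij}\frac{\gamma_{j'}}{\alpha_i}\,a_{i'}\times c_{j'}+O(r).$$
To check the last formula, take scalar products with the basis $a_{i'},c_0,c_1$ and use (18).

Now $\delta_1^2y(v)=X_0+X_1$. The same computation along the edges $c_j$ gives $\delta_2^2y(v)$, with $\alpha_{i'}/\gamma_j$ in place of $\gamma_{j'}/\alpha_i$. Also $\delta_1\delta_2y(v)=\sum m_{ij}$. Put
$$\Xi=\sum_{i,j}\frac{\lambda_{ij}}{\alpha_i\gamma_j}\,a_{i'}\times c_{j'},\qquad\Sigma=\sum_{i,j}\lambda_{ij}\,a_i\times c_j.$$
We have shown that
$$\delta_1^2y=\gamma_0\gamma_1\Xi+O(r),\qquad\delta_2^2y=\alpha_0\alpha_1\Xi+O(r),\qquad\delta_1\delta_2y=\Sigma+O(r).\tag{20}$$
In particular $E_{22}\delta_1^2y+E_{11}\delta_2^2y=O(r)$, a pointwise discrete form of (1).

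The linear map $\lambda\mapsto(\Xi,\Sigma)$ is injective. Indeed, $\lambda\mapsto\Sigma$ has rank three, and by (18) its kernel is spanned by $\lambda_{ij}=\alpha_i\gamma_j$. For that vector, $\Xi=p_1\times p_2\ne0$.

Now suppose $\det E>0$, so that $\alpha_0\alpha_1\gamma_0\gamma_1<0$. Put $m(v)^2=\sum|m_{ij}|^2$. Then (20), compactness of $K'$ and Young's inequality give
$$C^{-1}m(v)^2\le|\delta_1\delta_2y|^2-\delta_1^2y\cdot\delta_2^2y+Cr^2.\tag{21}$$

### Step 4: summation

Let $\eta(v)=\eta_0(\epsilon v)$, where $\eta_0\in C_c^\infty(\Omega;[0,1])$ equals $1$ near $\bar U$. The sums below run over the $O(\epsilon^{-2})$ vertices near the support of $\eta$.

The operators $\delta_1,\delta_2$ commute and are antisymmetric. Hence
$$\sum\eta^2\big(|\delta_1\delta_2y|^2-\delta_1^2y\cdot\delta_2^2y\big)=\sum\delta_1y\cdot\big(\delta_1(\eta^2\delta_2^2y)-\delta_2(\eta^2\delta_1\delta_2y)\big).$$
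On the right, the terms $\eta^2\delta_1\delta_2^2y$ cancel, and only terms containing differences of $\eta^2$ remain. Since $|\delta_1y|\le C$, (20) bounds the right side by
$$C_U\sum\epsilon(\eta+\epsilon)(m+r).$$
Combining this with (21) and Young's inequality gives
$$\sum\eta^2m^2\le C_U+C\sum\eta^2r^2,$$
where $C$ does not depend on $U$.

We have $r^2\le2s^2+C\delta_0^2\kappa^2$. Moreover $\sum\eta^2\kappa^2\le C\sum\eta^2m^2+C_U$, because $\eta$ varies by at most $C_U\epsilon$ over a block. For small $\delta_0$, the term in $\kappa$ can be absorbed on the left. We obtain
$$\sum\eta^2m^2\le C_U+C\sum_ns_n^2.$$
Multiplying by $\epsilon^2$ gives (5).

If $\|s\|_2=o(\epsilon)$, part 1 now applies on every connected open $U\Subset\Omega$. A diagonal subsequence converges to a local solution. ∎

## 8. Optimality

Roll the plane $x\mapsto P_{\theta_0}x$ isometrically onto a circular cylinder with rulings along $P_{\theta_0}t$, where $t\in\mathbb R^2\setminus\{0\}$. This gives a smooth pair with $\nabla Y=P_z$ and $\theta\equiv\theta_0$. By (6), it is a solution exactly when $t\cdot E^a(\theta_0)t=0$ for all $a$.

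**The rate in (S1).** Run the construction of Section 6 with $Y_\epsilon=Y$, $z_\epsilon=z$ and $\Psi=0$. It shows that every pair with $z\in W^{1,2}(\Omega;M_K)$ and $\nabla Y=P_z$ is the limit of a family satisfying (S2), (S2′), (S3) and $\|s\|_2=O(\epsilon)$. If some $E^a(\theta_0)$ is nonzero, these pairs include cylinders that are not solutions. So $o(\epsilon)$ cannot be replaced by $O(\epsilon)$ in Theorems A and C. After affine interpolation, the same holds for Theorem D.

**The rate in (S3), and the sign condition in Theorem C.** Let $N=1$, assume the hypotheses of Theorem B, and suppose $\det E(\theta_0)\le0$. Case (c) is an example. Choose $t\neq0$ with $t\cdot E(\theta_0)t=0$.

The cylinders of radius $1/j$ with these rulings are solutions. So each is the limit of a soft family satisfying (S2′). Given any $\omega(\epsilon)\to\infty$, let $j\to\infty$ sufficiently slowly. The resulting family satisfies (S1), (S2) and (S2′), and it satisfies (S3) with $O(\epsilon\,\omega(\epsilon))$ in place of $O(\epsilon)$. Its limit maps $\Omega$ into a straight line, so it is not a solution.

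Thus the rate in (S3) cannot be weakened in Theorem A, and Theorem C fails without the hypothesis $\det E>0$.

## References

1. H. Nassar, A. Weber, *Effective isometries of periodic shells*, J. Mech. Phys. Solids 185 (2024), 105553; arXiv:2310.08531.
2. H. Nassar, *How periodic surfaces bend*, Phil. Trans. R. Soc. A 382 (2024), 20240016.
3. H. Nassar, *A topological counting rule for shells*, arXiv:2510.10683.
4. W. Sun, Y. Feng, C. D. Santangelo, D. Z. Rocklin, *Geometric mechanics of thin periodic surfaces*, arXiv:2510.04821.
5. A. Reddy, A. Karami, H. Nassar, *Complete closed-form solutions to the problem of inextensional bending for surfaces of translation and origami tessellations*, arXiv:2602.16860.
6. H. Nassar, A. Lebée, E. Werner, *Strain compatibility and gradient elasticity in morphing origami metamaterials*, arXiv:2207.08752.
7. H. Xu, I. Tobasco, P. Plucinsky, *Derivation of an effective plate theory for parallelogram origami from bar and hinge elasticity*, arXiv:2311.10870.
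8. J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.
9. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.
10. R. Schoen, K. Uhlenbeck, *Boundary regularity and the Dirichlet problem for harmonic maps*, J. Differential Geom. 18 (1983), 253–268.
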